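\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Dm}{D_{\min}}
\newcommand{\DM}{D_{\max}}

\title{An elementary proof of model selection consistency\\
for the log-linear group-lasso estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Nardi and Rinaldo that the group-lasso recovers a hierarchical log-linear model when the table and the sample grow together. Three of their eight conditions, including the moment condition, turn out to be unnecessary, and no asymptotic theory for exponential families is used. The proof rests on one inequality between natural and mean parameters, and on the observation that their orthogonality condition forces the smallest interaction to be small. The published statement needs two corrections: a logarithm must not be allowed to vanish, and the two halves of the conclusion hold under their hypotheses taken together, not separately. Counterexamples show that both corrections are necessary.
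\end{abstract}

\section{Introduction}

A log-linear model describes the joint distribution of several categorical variables by listing the interactions among them. There are far too many such lists to compare one by one, so it is attractive to let a single convex program make the choice. The group-lasso of Yuan and Lin \cite{YL}, applied to contingency tables by Dahinden et al.\ \cite{DPEB}, does this by setting whole blocks of coefficients to zero.

Nardi and Rinaldo \cite{NR} studied this estimator when the number of variables, their numbers of levels and the sample size may all grow. Their main result, Theorem 4.2, gives conditions for recovering the true model with probability tending to one. Their argument first derives norm consistency from a third-order expansion of the likelihood, following Portnoy \cite{Po}. It then linearizes the optimality conditions and treats the remainder as negligible. This last step is the delicate one. The remainder must be small relative to the penalties on the inactive blocks, and the hypotheses allow these to be exponentially smaller than the penalties on the active blocks.

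In this article, we replace the norm consistency theory by a scalar inequality, and we bound the remainder by projecting it. The resulting bound is sufficient because the orthogonality condition of \cite{NR} is more restrictive than it looks. Either the remainder vanishes identically, or the smallest interaction is at most of the order of the reciprocal of the number of inactive blocks. The only probabilistic tools are the inequalities of Markov and Hoeffding.

The primal-dual witness construction that we use, as does \cite{NR}, is due to Wainwright \cite{Wa}. Our Lemma \ref{lem:stab} is a form of the self-concordance bounds of Bach \cite{Ba}. Selection theorems for non-quadratic losses are given by Bach \cite{Ba}, Lee, Sun and Taylor \cite{LST} and Li et al.\ \cite{LSRC}. Each assumes an upper bound on the tuning parameter in terms of a smoothness constant, which is not among the hypotheses of \cite{NR}. Bento and Montanari \cite{BM} showed that incoherence conditions can fail for strongly coupled Ising models. Our Lemma \ref{lem:rigid} is in the same spirit, but we know of no earlier statement of it.

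Sections \ref{sec:models} and \ref{sec:est} recall the models and the estimator. Section \ref{sec:asym} states the results and compares them with the published theorem. Section \ref{sec:concl} draws some consequences, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notation}

There are $K$ variables, indexed by $\cK=\{1,\dots,K\}$, and variable $k$ takes values in $\{1,\dots,I_k\}$, with $I_k\ge2$. A cell is written $x=(x_1,\dots,x_K)$. For $B\subseteq\cK$, put
\[
x_B=(x_k)_{k\in B},\qquad I_B=\prod_{k\in B}I_k,\qquad d_B=\prod_{k\in B}(I_k-1),\qquad I=I_{\cK}.
\]
The uniform distribution on the cells is $u$, the true distribution is $\pi$, and the empirical distribution of $N$ independent draws from $\pi$ is $p$. For a distribution $\nu$, we write $\nu_B$ for the law of $x_B$, and $\E_\nu f=\sum_x\nu(x)f(x)$. Without a subscript, $\E$, $\Var$ and $\Cov$ refer to $\pi$. We put $\|f\|_2^2=\E f^2$ and $\|f\|_\infty=\max|f|$, while $\|\cdot\|$ is the Euclidean or operator norm. The symbols $\mathbb P$ and $\mathbb E$ refer to the sample.

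\section{Log-linear models}\label{sec:models}

We use the design of \cite{NR}. Let $Z_k$ be the $I_k\times(I_k-1)$ matrix with columns $e_j-e_{j+1}$. For $\varnothing\ne h\subseteq\cK$, define
\[
T_h(x)=\bigotimes_{k\in h}Z_k^\top e_{x_k}\in\mathbb R^{d_h}.
\]
This is row $x$ of the design matrix $\mathrm U_h$ of \cite{NR}. Its entries lie in $\{0,\pm1\}$, and at least one of them is nonzero. Together with the constant function, the coordinates of all the $T_h$ form a basis of the functions on the cells. Under $u$, the blocks $T_h$ are centered and mutually orthogonal. Also $\|Z_k\|^2\le I_k$, since $\|Z_k\|^2$ equals $2$ or $3$ for $I_k=2$ or $3$, and never exceeds $4$. Hence, for any vectors $v_h$,
\begin{equation}\label{eq:bessel}
\E_u\Bigl(\sum_h\langle v_h,T_h\rangle\Bigr)^2\le\sum_h\|v_h\|^2 .
\end{equation}

A \emph{hierarchical model} is a family $\Delta\neq\{\varnothing\}$ of subsets of $\cK$ that is nonempty and closed under taking subsets. We call it a \emph{simplex} if it consists of all subsets of one set. Let $\cH=\Delta\setminus\{\varnothing\}$, let $\cH^c$ consist of the sets outside $\Delta$, and put
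\[
s=|\cH|,\qquad q=|\cH^c|=2^K-1-s,\qquad d=\sum_{h\in\cH}d_h,\qquad T=\operatorname{vec}\{T_h,\ h\in\cH\}.
\]
The span $\cM$ of $1$ and the coordinates of $T$ contains every function of $x_h$, for each $h\in\Delta$. The distributions of the model are $\pi_\theta\propto\exp\langle\theta,T\rangle$, $\theta\in\mathbb R^d$. We assume that $\pi=\pi_{\theta^0}$, with $\theta^0_h\ne0$ for all $h\in\cH$.

Write $m=\E T$, and let $F=\Cov(T)$ be the Fisher information. For $w\in\cH^c$, regress $T_w$ on $T$:
\begin{equation}\label{eq:reg}
T_w=\E T_w+W_w(T-m)+V_w,\qquad W_w=\Cov(T_w,T)F^{-1}.
\end{equation}
The coordinates of the residual $V_w$ are orthogonal to $\cM$ in $L^2(\pi)$.

\section{The group-lasso estimator}\label{sec:est}

Given positive tuning parameters $\lambda$ and $\lambda_h$, put $a_h=\lambda\lambda_h$. The estimator $\widehat\theta\in\mathbb R^{I-1}$ maximizes
\begin{equation}\label{eq:obj}
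\sum_h\langle\theta_h,\E_pT_h\rangle-\log\sum_x\exp\Bigl(\sum_h\langle\theta_h,T_h(x)\rangle\Bigr)-\sum_ha_h\|\theta_h\|,
\end{equation}
where $h$ runs over all nonempty subsets of $\cK$. The selected model $\widehat\Delta$ is the smallest hierarchical model containing every $h$ with $\widehat\theta_h\neq0$.

The function \eqref{eq:obj} is strictly concave and tends to $-\infty$ at infinity, so it has a unique maximizer. Extend the notation $\pi_\theta$ to $\theta\in\mathbb R^{I-1}$, and define the scores $G_h(\theta)=\E_pT_h-\E_{\pi_\theta}T_h$. The maximizer is characterized by
\begin{equation}\label{eq:kkt}
G_h(\theta)=a_h\frac{\theta_h}{\|\theta_h\|}\quad\text{if }\theta_h\ne0,\qquad\quad \|G_h(\theta)\|\le a_h\quad\text{if }\theta_h=0 .
\end{equation}
Let $\widetilde\theta$ be the maximizer subject to $\theta_w=0$ for all $w\in\cH^c$. It satisfies \eqref{eq:kkt} for $h\in\cH$. Therefore
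\begin{equation}\label{eq:witness}
\widehat\theta=\widetilde\theta\quad\Longleftrightarrow\quad\|G_w(\widetilde\theta)\|\le a_w\ \text{ for all }w\in\cH^c .
\end{equation}

\section{Asymptotic analysis}\label{sec:asym}

Every object above may now depend on an index $n\to\infty$, which we suppress. Put
\[
\alpha=\min_{h\in\cH}\|\theta^0_h\|,\qquad A=\Bigl(\sum_{h\in\cH}a_h^2\Bigr)^{1/2},\qquad \rho=\sqrt{d/N}+A,\qquad a_*=\min_{w\in\cH^c}a_w .
\]
We keep the labels of \cite{NR} for the following conditions. The last three are void when $q=0$.
\begin{itemize}
\item{} [NC.2] The eigenvalues of $F$ lie between fixed constants $0<\Dm\le\DM<\infty$.
\item{} [MSC.1] $\rho/\alpha\to0$.
\item{} [MSC.2] For a fixed $\varepsilon\in(0,1)$, $\|W_w\|<(1-\varepsilon)/q$ for all $w\in\cH^c$.
\item{} [MSC.3] $\limsup\, s\max_{h\in\cH}a_h/(q\,a_*)\le1$.
\item{} [MSC.4] $\max_{w\in\cH^c}d_w\log(I-d)/(Na_w^2)\to0$.
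\end{itemize}
We write $y\lesssim z$ if $y$ is at most $z$ times a constant depending only on $\Dm$ and $\DM$.

\subsection{Model selection consistency}

We need two deterministic lemmas. The first says that distributions with close means have close parameters.

\begin{lemma}\label{lem:stab}
Assume {\rm[NC.2]}. For $\theta'\in\mathbb R^d$, let $m'=\E_{\pi_{\theta'}}T$, $\delta=\log(\pi_{\theta'}/\pi)$ and $L=\max(-\delta)\geq 0$. Then
\[
\sqrt{\Dm}\,\|\theta'-\theta^0\|\le\|\delta\|_2\le\frac{1+L}{\sqrt{\Dm}}\,\|m'-m\|,\qquad \|\delta\|_\infty\le2\sqrt d\,\|\theta'-\theta^0\| .
\]
In particular, if $\sqrt d\,\|m'-m\|\le\Dm/4$, then $L\le\|\delta\|_\infty\le1$.
\end{lemma}

The second shows that the hypotheses limit the size of the signal.

\begin{lemma}\label{lem:rigid}
Assume {\rm[NC.2]} and {\rm[MSC.2]}. Then $d\lesssim s$, and
\[
\text{\rm(i)}\ \ \pi\lesssim u\ \text{ on every cell};\qquad
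\text{\rm(ii)}\ \ \alpha\lesssim1/\sqrt d;\qquad
\text{\rm(iii)}\ \ \alpha\lesssim1/q\ \text{ unless $\Delta$ is a simplex}.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Assume {\rm[NC.2]} and {\rm[MSC.1]--[MSC.4]}. Then
\begin{align}
\mathbb P\bigl(\widehat\theta_h\ne0\text{ for all }h\in\cH\bigr)&\to1,\label{eq:one}\\
\mathbb P\bigl(\widehat\theta_w=0\text{ for all }w\in\cH^c\bigr)&\to1.\label{eq:two}
\end{align}
Thus $\mathbb P(\widehat\Delta=\Delta)\to1$. Moreover, $\|\widehat\theta-\theta^0\|=O_P(\rho)$.
\end{theorem}

\subsection{Comparison with the published statement}

Theorem 4.2 of \cite{NR} has three further hypotheses, none of which we need. Condition [NC.1] is $d=o(N)$. Condition [NC.3] bounds a moment of $\langle v,T\rangle$ by $O(\sqrt{N/d})$, uniformly over unit vectors $v$ and parameters near $\theta^0$. Condition [NC.4] is $\sum_{h\in\cH}a_h=O(1)$.

There are two other differences. First, [MSC.4] is printed in \cite{NR} with $\log(I-1-d)$ in place of $\log(I-d)$. The two versions are equivalent except when $I-1-d=1$, where the printed one is empty. Second, \cite{NR} attaches \eqref{eq:one} to [MSC.1] and \eqref{eq:two} to [MSC.2]--[MSC.4], whereas we assume all four conditions together. Neither change can be avoided.

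\begin{proposition}\label{prop:ex}
Each of the following occurs for a sequence of models satisfying {\rm[NC.1]--[NC.4]}.
\begin{enumerate}
\item[\rm(a)] {\rm[MSC.1]--[MSC.3]} and the printed version of {\rm[MSC.4]} hold, but \eqref{eq:two} fails.
\item[\rm(b)] {\rm[MSC.1]} holds, but \eqref{eq:one} fails.
\item[\rm(c)] {\rm[MSC.2]--[MSC.4]} hold, but \eqref{eq:two} fails.
\end{enumerate}
\end{proposition}

In example (c), $\widetilde\theta$ is not even consistent. So the norm consistency lemma of \cite{NR} (Lemma 4.1 there) also fails under [NC.4] as printed.

\section{Conclusions}\label{sec:concl}

The estimator is model selection consistent under the conditions of Nardi and Rinaldo, with the two corrections above and without [NC.1], [NC.3] or [NC.4]. The proof also shows that \eqref{eq:two} remains true if [MSC.1] is replaced by its consequence \eqref{eq:small} below, which does not involve $\alpha$.

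Lemma \ref{lem:rigid} clarifies the scope of the theorem. Along models that are not simplices, it combines with [MSC.1] to give $d^2+dq^2=o(N)$, and hence $4^K=o(N)$. For binary variables, the hypotheses therefore allow more cells than observations only when some variables follow a saturated model and the rest are independent and uniform. The proof of that lemma uses the hierarchy of $\Delta$, so we make no claim about non-hierarchical models.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
For real $t\ge-L$ we have $t^2\le(1+L)\,t(e^t-1)$. This follows from $e^t-1\ge t$ when $t\ge0$, and from $1-e^{-|t|}\ge|t|/(1+|t|)$ when $t<0$. Since $\delta=\langle\theta'-\theta^0,T\rangle+\text{const}$,
\[
\Dm\|\theta'-\theta^0\|^2\le\Var\delta\le\|\delta\|_2^2\le(1+L)\E\bigl[\delta(e^\delta-1)\bigr]=(1+L)\langle\theta'-\theta^0,m'-m\rangle .
\]
Cauchy--Schwarz gives the first pair of inequalities. Next, $\delta$ takes values of both signs or is zero, and $\|T\|\le\sqrt d$. Hence $\|\delta\|_\infty\le\max\delta-\min\delta\le2\sqrt d\,\|\theta'-\theta^0\|$. If $\sqrt d\,\|m'-m\|\le\Dm/4$, these bounds give $\|\delta\|_\infty\le(1+\|\delta\|_\infty)/2$.
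\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
The coordinates of $T_h$ add up to $\prod_{k\in h}(1_{\{x_k=1\}}-1_{\{x_k=I_k\}})$, whose variance is at most $1$. By [NC.2],
\begin{equation}\label{eq:dh}
d_h\le1/\Dm\quad\text{for all }h\in\cH,
\end{equation}
and so $d\lesssim s$. Let $C$ be the intersection of the maximal sets of $\Delta$. Let $\nu$ be the distribution under which $x_C$ has law $\pi_C$ and the other variables are independent and uniform. Since $C\in\Delta$, we have $\nu=\pi_{\theta'}$ for some $\theta'$ with $\theta'_h=0$ whenever $h\not\subseteq C$. We compare $\nu$ first with $u$ and then with $\pi$.

\smallskip
\emph{Step 1: $u\lesssim\nu\lesssim u$.} Suppose that $B\subseteq\cK$ contains $s_B\ge1$ sets of $\cH$, and fix a value $y$ of $x_B$. Let $v$ be the vector with blocks $T_h(y)-m_h$, for $h\in\cH$, $h\subseteq B$. The covariance matrix of these blocks of $T$ dominates $\pi_B(y)vv^\top$, so $\pi_B(y)\|v\|^2\le\DM$. Each block has a coordinate $t$ with $|t(y)|=1$, and
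\[
|t(y)-\E t|\ge1-|\E t|\ge\tfrac12\Var t\ge\tfrac12\Dm .
\]
Hence
\begin{equation}\label{eq:marg}
\pi_B(y)\lesssim1/s_B .
\end{equation}
If $C=\varnothing$, then $\nu=u$. Otherwise $I_C\le2^{|C|}d_C\lesssim s_C$ by \eqref{eq:dh}, so $\pi_C(y)\lesssim1/I_C$. Conversely, the indicator $e$ of $\{x_C=y\}$ lies in $\cM$, so [NC.2] and \eqref{eq:bessel} give
\[
\pi_C(y)\ge\Var e\ge\Dm\Var_ue\ge\Dm/(2I_C).
\]

\smallskip
\emph{Step 2: $\|m_h\|\lesssim1/q$ for all $h\in\cH$ with $h\not\subseteq C$.} Choose a maximal set $h^*$ of $\Delta$ that does not contain $h$. Put $h'=h^*\setminus h$ and $w=h\cup h'$. By maximality, $h'\in\cH$ and $w\in\cH^c$. Also $d_w=d_hd_{h'}\lesssim1$.

Let $\omega_k$ be a primitive $I_k$th root of unity, and call the functions $\prod_{k\in h}\omega_k^{j_kx_k}$, $1\le j_k<I_k$, the \emph{$h$-characters}. They form a basis of the complex span of the coordinates of $T_h$. The change of basis is a Kronecker product to which each binary variable contributes a scalar $\pm1$. For bounded $d_h$ only finitely many such matrices occur, so they and their inverses are bounded. The same holds for $h'$ and $w$.

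Take an $h$-character $\varphi$ and an $h'$-character $\psi$. Then $\chi=\varphi\overline\psi$ is a $w$-character; put $\gamma=\E\chi$. By [MSC.2], $\|\Cov(T_w,T)\|\le\DM/q$. Applying this to $\E\chi\psi-\E\chi\E\psi$ and to $\E\chi\overline\varphi-\E\chi\E\overline\varphi$ gives
\[
|\E\varphi-\gamma\E\psi|\lesssim1/q,\qquad|\E\psi-\overline\gamma\E\varphi|\lesssim1/q .
\]
Eliminating $\E\psi$, we get $(1-|\gamma|^2)\,|\E\varphi|\lesssim1/q$. But $\varphi$ and $\psi$ belong to different blocks of $T$, so [NC.2] gives
\[
1-|\gamma|^2=\E|\varphi-\gamma\psi|^2\ge\Var(\varphi-\gamma\psi)\gtrsim1 .
\]
Thus $|\E\varphi|\lesssim1/q$ for every $h$-character, which proves the claim.

\smallskip
\emph{Step 3: conclusion.} Let $s'$ be the number of $h\in\cH$ with $h\not\subseteq C$, and let $L=\max\log(\pi/\nu)$. If $\Delta$ is a simplex, then $\pi=\nu$ and $L=0$. Otherwise $s'\ge1$. The vector $m'=\E_\nu T$ agrees with $m$ on the blocks $h\subseteq C$ and vanishes on the others. By Step 2,
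\begin{equation}\label{eq:mm}
\|m'-m\|\lesssim\sqrt{s'}/q,\qquad\text{and so}\qquad\sqrt d\,\|m'-m\|\lesssim s/q .
\end{equation}
If $s/q$ is below a suitable constant, Lemma \ref{lem:stab} gives $L\le1$. If not, then $s\gtrsim s+q+1=2^K$. Let $S$ be the union of the sets of $\Delta$, and let $b$ be the number of non-binary variables in $S$. By \eqref{eq:dh},
\[
2^K\lesssim s\lesssim\sum_{h\subseteq S}\frac1{d_h}=\prod_{k\in S}\Bigl(1+\frac1{I_k-1}\Bigr)\le2^K(3/4)^b .
\]
So $b\lesssim1$. Each $I_k$, $k\in S$, is bounded by \eqref{eq:dh}, and therefore $I_S\lesssim2^K\lesssim s$. As $\pi$ depends only on $x_S$, \eqref{eq:marg} gives $\pi/u=I_S\pi_S\lesssim1$. With Step 1, this yields $L\lesssim1$.

In all cases, then, $\pi\lesssim\nu\lesssim u$, which is (i). The function $g=\pi/u$ is thus bounded, and
\[
\Dm s\alpha^2\le\Dm\|\theta^0\|^2\le\Var(\log g)\le\E_u\bigl[g\log^2g\bigr]\lesssim1,
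\]
which gives (ii). Finally, Lemma \ref{lem:stab} and \eqref{eq:mm} give $\sqrt{s'}\,\alpha\le\|\theta'-\theta^0\|\lesssim\sqrt{s'}/q$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rigid} and [MSC.1],
\begin{equation}\label{eq:small}
\sqrt d\,\rho\to0,\qquad\text{and}\qquad qA\to0\ \text{ along the models that are not simplices.}
\end{equation}
Put $\widetilde\pi=\pi_{\widetilde\theta}$, $\delta=\log(\widetilde\pi/\pi)$, $\xi=\E_pT-m$ and $\eta=\E_pT-\E_{\widetilde\pi}T$.

\smallskip
\emph{The active blocks.} We have $\mathbb E\|\xi\|^2\le\DM d/N$, and $\|\eta\|\le A$ by \eqref{eq:kkt}. Hence $\|\E_{\widetilde\pi}T-m\|=\|\xi-\eta\|=O_P(\rho)$. By \eqref{eq:small} and Lemma \ref{lem:stab},
\begin{equation}\label{eq:rate}
\|\widetilde\theta-\theta^0\|=O_P(\rho),\qquad\|\delta\|_2=O_P(\rho),\qquad\|\delta\|_\infty=O_P(\sqrt d\,\rho)=o_P(1).
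\end{equation}
Since $\rho=o(\alpha)$, all active blocks of $\widetilde\theta$ are nonzero with probability tending to one. It remains to show that $\mathbb P(\widehat\theta=\widetilde\theta)\to1$, and we may suppose $q\geq1$. By \eqref{eq:reg},
\[
G_w(\widetilde\theta)=W_w\eta+\E_pV_w-\E_{\widetilde\pi}V_w,\qquad w\in\cH^c .
\]
By [MSC.2] and [MSC.3],
\[
\|W_w\eta\|\le(1-\varepsilon)A/q\le(1-\varepsilon)\,s\max_{h\in\cH}a_h/q\le(1-\varepsilon+o(1))\,a_* .
\]
In view of \eqref{eq:witness}, it suffices to show that the other two terms are $o_P(a_w)$, uniformly in $w$.

\smallskip
\emph{The noise.} Write $\E_pV_w=(\E_pT_w-\E T_w)-W_w\xi$, and put $\tau^2=\log(I-d)/N$. By Hoeffding's inequality \cite{Ho}, each coordinate of $\E_pT_w-\E T_w$ exceeds $t$ in modulus with probability at most $2e^{-Nt^2/2}$. There are $I-1-d$ such coordinates in all, so the largest is $O_P(\tau)$. Also,
\[
\sum_{w\in\cH^c}\frac{\mathbb E\|W_w\xi\|^2}{d_w}=\sum_{w\in\cH^c}\frac{\operatorname{tr}(W_wFW_w^\top)}{Nd_w}\le\frac{\DM}{N}\lesssim\tau^2 .
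\]
Hence $\max_w\|\E_pV_w\|/\sqrt{d_w}=O_P(\tau)$. By [MSC.4], $\sqrt{d_w}\,\tau=o(a_w)$ uniformly in $w$.

\smallskip
\emph{The remainder.} If $\Delta$ is a simplex, each $w\in\cH^c$ contains a variable that is uniform and independent of the rest under both $\pi$ and $\widetilde\pi$. Then $V_w=T_w$ and $\E_{\widetilde\pi}V_w=0$. So suppose that $\Delta$ is not a simplex, and put $R=e^\delta-1-\delta$. Since $1+\delta\in\cM$,
\[
\E_{\widetilde\pi}V_w=\E[V_we^\delta]=\E[V_wR].
\]
For a unit vector $v$, Lemma \ref{lem:rigid}(i) and \eqref{eq:bessel} give $\|\langle v,V_w\rangle\|_2\le\|\langle v,T_w\rangle\|_2\lesssim1$. Therefore
\begin{equation}\label{eq:VR}
\max_w\|\E_{\widetilde\pi}V_w\|\lesssim\|R\|_2 .
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(\pi)$ onto $\cM$. The function $e^\delta-1$ has mean zero, and its covariance with $T$ is $\xi-\eta$. Applying $\Pi$ to $\delta=(e^\delta-1)-R$ thus gives $\delta=\zeta-f$, where
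\[
\zeta=(T-m)^\top F^{-1}\xi,\qquad f=(T-m)^\top F^{-1}\eta+\Pi R .
\]
Here $\|f\|_2\lesssim A+\|R\|_2$. Also $\|f\|_\infty\lesssim\sqrt d\,\|f\|_2$, as for every element of $\cM$, by [NC.2] and $\|T\|\le\sqrt d$. On the event $\|\delta\|_\infty\le1$ we have $|R|\le\delta^2$, so
\[
\|R\|_2\le2\|\zeta^2\|_2+2\|f\|_\infty\|f\|_2\lesssim\|\zeta^2\|_2+\sqrt d\,A^2+\sqrt d\,\|R\|_2^2 .
\]
The last term can be absorbed into the left side, because $\sqrt d\,\|R\|_2\le\sqrt d\,\|\delta\|_\infty\|\delta\|_2=O_P(d\rho^2)=o_P(1)$ by \eqref{eq:rate}.

For each cell $x$, $\zeta(x)$ is an average of $N$ independent centered variables whose variances and absolute values are $\lesssim d$. Hence $\mathbb E\,\zeta(x)^4\lesssim d^2/N^2+d^3/N^3$. Averaging over $x$ and using Markov's inequality, we get $\|\zeta^2\|_2=O_P(d/N)$. We conclude that
\[
\|R\|_2=O_P\bigl(d/N+\sqrt d\,A^2\bigr).
\]
Both terms are $o(a_*)$. Indeed, \eqref{eq:small} and [MSC.4] give $d/N=o(N^{-1/2})=o(a_*)$. Likewise \eqref{eq:small}, $d\lesssim s$ and [MSC.3] give
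\[
\sqrt d\,A^2=qA\cdot\frac{\sqrt d\,A}{q}\lesssim qA\cdot\frac{s\max_{h\in\cH}a_h}{q}=o(a_*).
\]
By \eqref{eq:VR}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
We take $N=n$ and code binary variables by $\pm1$. In each example $d$ is fixed, $F$ has a positive definite limit and the active penalties are bounded. So [NC.1]--[NC.4] hold, whichever moment is used in [NC.3].

\smallskip
(a) Take two independent binary variables with mean $1/2$, so that $s=2$, $q=1$ and $\|W_{12}\|=1/\sqrt2$. Let $a_1=a_2=1/N$ and $a_{12}=2/N$. Then [MSC.1]--[MSC.3] hold, and $\log(I-1-d)=0$. If $\widehat\theta_{12}=0$, the fitted distribution is a product, and \eqref{eq:kkt} gives
\[
|\E_p(x_1x_2)-\E_px_1\E_px_2|\le4/N .
\]
By the central limit theorem, the probability of this event tends to zero.

\smallskip
(b) Take $K$ binary variables with $2^{K-1}>N$, and let $\cH=\{\{1\}\}$ and $\theta^0_1=1$. Let $a_1=1/N$, and $a_w=2^{-K}/N$ for all other $w$. Then [MSC.1] holds. Orthogonality of the $T_h$ under $u$ gives
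\[
p-\pi_{\widehat\theta}=2^{-K}\sum_hG_h(\widehat\theta)\,T_h .
\]
If $\widehat\theta_1\ne0$, then $|G_1(\widehat\theta)|=a_1>\sum_{w\in\cH^c}a_w$ by \eqref{eq:kkt}. So $p>\pi_{\widehat\theta}>0$ on all $2^{K-1}$ cells where $x_1$ has the sign of $G_1(\widehat\theta)$. This is impossible with $N$ observations. Hence $\widehat\theta_1=0$ for every sample.

\smallskip
(c) Take a $2\times2\times J$ table with $J$ even, and let $\Delta$ have maximal sets $\{1,3\}$ and $\{2,3\}$. Then $s=5$ and $q=2$. Put $b_j=0.1$ for $j\le J/2$ and $b_j=0.2$ otherwise, and let
\[
\pi'(x_1,x_2,j)\propto\exp\{b_j(x_1+x_2)\}.
\]
This distribution belongs to the model, and its parameter $\theta'$ has $\theta'_3=0$. Let $r_j=\pi'(x_3=j)$ and $\mu_j=\tanh b_j$. The numbers
\[
t=\sum_jr_j\mu_j\in(0,0.2),\qquad \sigma^2=\sum_jr_j\mu_j^2-t^2>0
\]
do not depend on $J$. Let $\pi^*$ make the three variables independent, with $x_1$ and $x_2$ of mean $t$ and $\pi^*(x_3=j)=r_j\mu_j/t$.

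The means of $T_1$, $T_2$, $T_{13}$ and $T_{23}$ are the same under $\pi'$ and $\pi^*$. The means of $T_{12}$ differ by $\sigma^2$. The difference between the two laws of $x_3$ is constant on each half of $\{1,\dots,J\}$. Hence $a=\|\E_{\pi^*}T_3-\E_{\pi'}T_3\|$ is a positive constant divided by $J$. Fix $J$ so that $5a/2<\sigma^2$, and set
\[
a_3=a,\qquad a_{12}=a_{123}=5a/2,\qquad a_1=a_2=a_{13}=a_{23}=1/N .
\]
Let $\theta^0$ have five nonzero blocks and converge to the parameter of $\pi^*$. Conditions [MSC.3] and [MSC.4] hold. Under $\pi^*$, for any function $f$, the projection of $x_1x_2f(x_3)$ onto $\cM$ is $(tx_1+tx_2-t^2)f(x_3)$. So $\|W_{12}\|$ and $\|W_{123}\|$ have limits at most $\sqrt{2t^2+t^4}<0.3$, and [MSC.2] holds for large $n$.

The restricted objective converges in probability, uniformly on compact sets, to
\[
\langle\theta,\E_{\pi^*}T\rangle-\log\sum_xe^{\langle\theta,T(x)\rangle}-a\|\theta_3\| .
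\]
This function is strictly concave, and $\theta'$ satisfies its optimality conditions. By concavity, $\widetilde\theta\to\theta'$ in probability. Therefore $|G_{12}(\widetilde\theta)|\to\sigma^2>a_{12}$ in probability. By \eqref{eq:witness}, $\widehat\theta$ has a nonzero inactive block with probability tending to one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.} \textbf{4} 384--414.

\bibitem{BM} Bento, J. and Montanari, A. (2009). Which graphical models are difficult to learn? In \emph{Advances in Neural Information Processing Systems} \textbf{22}. arXiv:0910.5761.

\bibitem{DPEB} Dahinden, C., Parmigiani, G., Emerick, M.C. and B\"uhlmann, P. (2007). Penalized likelihood for sparse contingency tables with an application to full-length cDNA libraries. \emph{BMC Bioinformatics} \textbf{8} 476.

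\bibitem{Ho} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{LST} Lee, J.D., Sun, Y. and Taylor, J.E. (2015). On model selection consistency of regularized M-estimators. \emph{Electron. J. Stat.} \textbf{9} 608--642.

\bibitem{LSRC} Li, Y.-H., Scarlett, J., Ravikumar, P. and Cevher, V. (2015). Sparsistency of $\ell_1$-regularized $M$-estimators. In \emph{Proceedings of AISTATS 2015}. arXiv:1410.7605.

\bibitem{NR} Nardi, Y. and Rinaldo, A. (2012). The log-linear group-lasso estimator and its asymptotic properties. \emph{Bernoulli} \textbf{18} 945--974. arXiv:0709.3526.

\bibitem{Po} Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} \textbf{16} 356--366.

\bibitem{Wa} Wainwright, M.J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} \textbf{55} 2183--2202.

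\bibitem{YL} Yuan, M. and Lin, Y. (2006). Model selection and estimation in regression with grouped variables. \emph{J. R. Stat. Soc. Ser. B} \textbf{68} 49--67.

\end{thebibliography}

\end{document}
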